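\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\causal}{\mathrm{causal}}
\newcommand{\sample}{\mathrm{sample}}
\newcommand{\descr}{\mathrm{descr}}
\newcommand{\ehw}{\mathrm{ehw}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\pto}{\overset{p}{\longrightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\newcommand{\refitem}{\par\smallskip\noindent\hangindent=1.5em}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Comment}
\numberwithin{equation}{section}

\begin{document}

\title{Sampling-based and Design-based Uncertainty\\ in Regression Analysis: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Suppose that a regression is run on a sample from a finite population in which treatments were assigned at random. How far is the estimate from its target? Abadie, Athey, Imbens, and Wooldridge (2020) answer this question for three targets, one descriptive and two causal, and obtain three normal limits. In this article we derive all three from one short argument. The estimator is a function of a matrix of sample moments, and each target is the same function of a conditional expectation of that matrix. The normal equations then express the estimation error through a sum of independent, centered terms, whether or not the target is random. The proof consists of one moment bound, one identity, and one application of Liapunov's theorem. It needs no auxiliary lemmas and no additional assumptions.
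\end{abstract}

\section{Introduction}

A standard error measures how much an estimate would change if the data were generated again. In a survey, the repetition draws new units. In an experiment it draws new treatments, as in Neyman (1923). Many data sets involve both kinds of randomness. Abadie, Athey, Imbens, and Wooldridge (2020), henceforth AAIW, study least squares in this setting. Their main result, Theorem 3, gives the limiting distribution of the estimator around a causal estimand for the population, a causal estimand for the sample, and a descriptive estimand. It shows when the robust variance of White (1980) is too large, and by how much.\footnote{Our numbering of the results in AAIW, and our description of their proof, follow arXiv:1706.01778.}

The proof in AAIW rests on three lemmas. Lemma 1 gives three laws of large numbers. Lemma A.1 is a central limit theorem for randomly sampled arrays whose means add up to zero. Lemma A.2 gives the limits of three score vectors, one for each estimand. A further argument bounds the scores of the attributes. The details are given for the population causal estimand, and the other two cases are described as analogous. Those two estimands are random, however. The residuals they define generally depend on the sampling indicators or the assignments of all units, so Lemma A.1 does not apply to them as it stands. One has to add a step, such as a conditional limit theorem or an expansion of the estimand itself.

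The contribution of this article is a complete proof of the theorem that uses none of these lemmas and needs no such step. We center the \emph{matrix of moments}, unit by unit, before any residual is formed. Once the matrix is divided by the expected sample size, the three estimands correspond to centering it conditionally on nothing, on the sampling indicators, and on the assignments. The centered terms are independent in every case, so the three cases can be handled together until the final calculation of a variance.

The ingredients have a long history. Dividing by the expected sample size is the weighting of Horvitz and Thompson (1952). Our identity is a matrix form of the usual one for ratio estimators (Cochran, 1977). Kuchibhotla, Brown, and Buja (2018) and Kuchibhotla, Brown, Buja, and Cai (2019) analyze least squares as a deterministic function of moment matrices, and we adopt their point of view. Estimands defined through conditional moments are studied for i.i.d.\ data by Abadie, Imbens, and Zheng (2014), Buja et al.\ (2019), and Gao and Ding (2026). Rubin-Bleuer and Schiopu Kratina (2005) combine two sources of randomness by establishing a separate limit for each. The framework of AAIW has been extended to M-estimators by Xu (2021), to networks by Sakamoto and Shimizu (2025), and to GMM by Kakehi, Matsushita, and Otsu (2026), under regularity conditions suited to those problems. What we add is the way these ingredients are combined. We are not aware of an earlier proof that obtains the three limits in AAIW at once.

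\section{A Simple Example}

The idea is easiest to see in a regression of an outcome $Y_i$ on a scalar cause $X_i$, with no intercept. The pairs $(X_i,Y_i)$ are independent across the $n$ units of the population. Independently of them and of other units, unit $i$ is sampled ($R_i=1$) with probability $\rho$. Table \ref{table:ratios} shows the estimator and the three estimands. We move right in the table by averaging over the assignment, and down by averaging over the sampling.

\begin{table}[ht]
\caption{\textsc{One Estimator and Three Estimands}}
\label{table:ratios}
\begin{center}
\begin{tabular}{l|cc}
 & Assignment realized & Assignment averaged\\ \hline
 & & \\[-1.5ex]
Sampling realized &
$\widehat\theta=\dfrac{\sum_i R_iX_iY_i}{\sum_i R_iX_i^2}$ &
$\theta^{\causal,\sample}=\dfrac{\sum_i R_iE[X_iY_i]}{\sum_i R_iE[X_i^2]}$\\[3ex]
Sampling averaged &
$\theta^{\descr}=\dfrac{\sum_i \rho X_iY_i}{\sum_i \rho X_i^2}$ &
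$\theta^{\causal}=\dfrac{\sum_i \rho E[X_iY_i]}{\sum_i \rho E[X_i^2]}$
\end{tabular}
\end{center}
\end{table}

Write $\widehat\theta=a/h$, and let $\bar\theta=\bar a/\bar h$ be any of the other three ratios in the table. Since $\bar a-\bar h\bar\theta=0$,
\begin{equation}\label{eq:ratio}
\widehat\theta-\bar\theta=\frac{(a-\bar a)-(h-\bar h)\,\bar\theta}{h}.
\end{equation}
In each case, $a-\bar a$ and $h-\bar h$ are sums of independent terms with mean zero. The estimand $\bar\theta$ may depend on all the units, but on the right-hand side it only multiplies a sum that is already centered. Consistency alone therefore allows us to replace it there by the non-stochastic $\theta^{\causal}$. What remains in the numerator is a sum to which the classical central limit theorem applies. The general proof is this argument written with matrices.

\section{The General Case}

\subsection{Set Up}

The framework is that of AAIW. There is one population for each size $n$, and we omit the index $n$ from unit-level variables. Unit $i$ has a non-stochastic vector of attributes $Z_i$, which contains an intercept, and a non-stochastic, measurable potential outcome function $Y_i^*(\cdot)$. It receives a random vector of causes $U_i$, with finite mean, and its outcome is $Y_i=Y_i^*(U_i)$. The indicator $R_i$ equals one if the unit is sampled, and $N=\sum_i R_i$. Sums run over $i=1,\ldots,n$, dimensions are fixed, and $\|\cdot\|$ is the Euclidean norm for vectors and the Frobenius norm for matrices.

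\begin{assumption}\label{a:assignment}
\textsc{(Assignment)} The vectors $U_1,\ldots,U_n$ are mutually independent, and $(U_1,\ldots,U_n)$ is independent of $(R_1,\ldots,R_n)$.
\end{assumption}

\begin{assumption}\label{a:sampling}
\textsc{(Sampling)} The indicators $R_1,\ldots,R_n$ are independent Bernoulli variables with mean $\rho_n$, where $n\rho_n\to\infty$ and $\rho_n\to\rho\in[0,1]$.
\end{assumption}

As in AAIW, we take $\sum_i Z_iZ_i'$ to be nonsingular and partial the attributes out of the causes:
\[
X_i=U_i-\Lambda_nZ_i,\qquad
\Lambda_n=\Big(\sum_i E[U_i]Z_i'\Big)\Big(\sum_i Z_iZ_i'\Big)^{-1}.
\]
This leaves the least squares coefficients on the causes unchanged, and it gives $\sum_i E[X_i]Z_i'=0$. Let $S_i=(X_i',Z_i')'$ collect the regressors, let $T_i=(Y_i,S_i')'$, and define
\begin{align*}
W_n&=\frac1n\sum_i T_iT_i', & \Omega_n&=\frac1n\sum_i E[T_iT_i'],\\
\widetilde W_n&=\frac1N\sum_i R_iT_iT_i', & \widetilde\Omega_n&=\frac1N\sum_i R_iE[T_iT_i'],
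\end{align*}
with the last two equal to zero if $N=0$. Superscripts select blocks. For instance, $M^{SY}$ has the rows of $M$ that belong to $S_i$ and the column that belongs to $Y_i$, and $M^{ST}=(M^{SY},M^{SS})$.

\begin{assumption}\label{a:moments}
\textsc{(Moments)} For some $\delta>0$, the sequence $n^{-1}\sum_i E\|T_i\|^{4+\delta}$ is bounded.
\end{assumption}

\begin{assumption}\label{a:convergence}
\textsc{(Limit of the Moment Matrix)} The matrices $\Omega_n$ converge to a nonsingular matrix $\Omega$.
\end{assumption}

The limit $\Omega$ is then positive definite. Because $\Omega_n^{XZ}=0$, the matrix $\Omega^{SS}$ is invertible and block diagonal. We denote its first block by $\Gamma=\Omega^{XX}$.

\subsection{Descriptive and Causal Estimands}

For a moment matrix $M$, let
\[
\beta(M)=(M^{SS})^{-1}M^{SY}
\]
be the vector of regression coefficients, and let $\theta(M)$ be the part of it that multiplies $X_i$. We set $\beta(M)=0$ if $M^{SS}$ is singular. This convention is immaterial, because it will apply with probability tending to zero. Multiplying $M$ by a positive scalar does not change $\beta(M)$. The least squares estimator and the three estimands of AAIW are
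\[
\widehat\theta_n=\theta(\widetilde W_n),\quad
\theta_n^{\causal}=\theta(\Omega_n),\quad
\theta_n^{\causal,\sample}=\theta(\widetilde\Omega_n),\quad
\theta_n^{\descr}=\theta(W_n).
\]

\subsection{The Asymptotic Distribution}

Let $\varepsilon_i=Y_i-S_i'\beta(\Omega_n)$ be the residual from the population causal regression, and let $V_i=X_i\varepsilon_i$.

\begin{assumption}\label{a:limits}
\textsc{(Limits of the Score Moments)} The following limits exist:
\[
\Delta^{\cond}=\lim_{n\to\infty}\frac1n\sum_i\var(V_i),\qquad
\Delta^{\ehw}=\lim_{n\to\infty}\frac1n\sum_i E[V_iV_i'].
\]
\end{assumption}

\begin{theorem}[AAIW, Theorem 3]\label{thm:main}
Under Assumptions \ref{a:assignment}--\ref{a:limits},
\begin{itemize}
\item[(i)] $\sqrt N\,(\widehat\theta_n-\theta_n^{\causal})\dto
\mathcal N\big(0,\ \Gamma^{-1}(\rho\Delta^{\cond}+(1-\rho)\Delta^{\ehw})\Gamma^{-1}\big)$,
\item[(ii)] $\sqrt N\,(\widehat\theta_n-\theta_n^{\causal,\sample})\dto
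\mathcal N\big(0,\ \Gamma^{-1}\Delta^{\cond}\Gamma^{-1}\big)$,
\item[(iii)] $\sqrt N\,(\widehat\theta_n-\theta_n^{\descr})\dto
\mathcal N\big(0,\ (1-\rho)\Gamma^{-1}\Delta^{\ehw}\Gamma^{-1}\big)$.
\end{itemize}
\end{theorem}

\noindent The proof is in the appendix.

\begin{remark}
\textsc{(Relation to the Original Assumptions)}
Assumptions \ref{a:assignment}--\ref{a:convergence} are Assumptions 3--6 in AAIW. Assumption \ref{a:limits} is their Assumption 9, without the requirement that the limits be positive definite. Their statement also includes Assumptions 7 and 8, which make expected assignments linear in the attributes and potential outcomes linear in the causes. Those conditions serve to interpret the estimands, and we do not use them. Theorem \ref{thm:main} therefore contains the original result in full, including the cases $\rho=0$ and $\rho=1$.\hfill$\square$
\end{remark}

\begin{remark}
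\textsc{(Why the Lemmas Are Not Needed)}
A single moment bound on the centered matrix yields the laws of large numbers, the bound on the scores of the attributes, and Liapunov's condition. Each term is centered from the start, so no special limit theorem for arrays with nonzero means is required. The random estimands enter only as consistent multipliers, as in (\ref{eq:ratio}). We therefore never expand them, and we never need a conditional limit distribution or the limit of a random conditional variance.\hfill$\square$
\end{remark}

\begin{remark}\label{c:census}
\textsc{(Almost a Census)}
When $\rho=1$, the limit in part (iii) is degenerate. The same proof gives the right normalization for this case. If, in addition to Assumptions \ref{a:assignment}--\ref{a:limits}, we have $n\rho_n(1-\rho_n)\to\infty$, then
\begin{equation}\label{eq:census}
\sqrt{\frac{N}{1-\rho_n}}\,\big(\widehat\theta_n-\theta_n^{\descr}\big)\dto
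\mathcal N\big(0,\ \Gamma^{-1}\Delta^{\ehw}\Gamma^{-1}\big).
\end{equation}
The usual finite population correction thus remains valid as long as the expected number of units left out of the sample diverges.\hfill$\square$
\end{remark}

\section{Conclusion}

The three estimands of AAIW differ only in what is held fixed when the sample moments are averaged. Centering the moments accordingly reduces their three limit results to one, and the three variance formulas are the variances of one score under three centerings. Our argument relies on independence across units and on the linearity of the normal equations. Clustered designs and nonlinear estimators would require further work.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Proofs}

Besides elementary inequalities and the Slutsky and continuous mapping theorems, we use only the classical central limit theorem, in the following form.

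\medskip
\noindent\textbf{Liapunov's theorem.} \emph{For each $n$, let $\xi_{n,1},\ldots,\xi_{n,n}$ be independent random vectors with mean zero. If $\sum_i\var(\xi_{n,i})\to\Sigma$, which may be singular, and $\sum_iE\|\xi_{n,i}\|^{q}\to0$ for some $q>2$, then $\sum_i\xi_{n,i}\dto\mathcal N(0,\Sigma)$.}

\medskip
\noindent This is Proposition 2.27 in van der Vaart (1998), whose Lindeberg condition holds because $\|\xi\|^2\,1\{\|\xi\|>t\}\le t^{2-q}\|\xi\|^q$ for $t>0$.

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Let $m=n\rho_n$. Let $I_i$ be a constant in case (i), $R_i$ in case (ii), and $U_i$ in case (iii). Define
\[
A=\frac1m\sum_i R_iT_iT_i',\qquad
\bar A=\frac1m\sum_i E[R_iT_iT_i'\mid I_i].
\]
Then $A=(N/m)\widetilde W_n$. Because $T_i$ is a function of $U_i$, which is independent of $R_i$, the matrix $\bar A$ equals $\Omega_n$, $(N/m)\widetilde\Omega_n$, and $W_n$ in the three cases. Scalar factors do not affect $\theta(\cdot)$, so in every case the estimation error is $\theta(A)-\theta(\bar A)$.

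\medskip
\noindent\emph{Step 1: The moment bound.}
The matrices $D_i=R_iT_iT_i'-E[R_iT_iT_i'\mid I_i]$ have mean zero. They are independent, because $D_i$ is a function of $(R_i,U_i)$. For $2\le q\le2+\delta/2$, the Minkowski and Jensen inequalities and Assumption \ref{a:moments} give
\begin{equation}\label{eq:bound}
\sum_iE\|D_i\|^q\le2^q\sum_iE\|R_iT_iT_i'\|^q=2^q\rho_n\sum_iE\|T_i\|^{2q}=O(m).
\end{equation}
Let $G=\sqrt m\,(A-\bar A)=m^{-1/2}\sum_iD_i$. Taking $q=2$, we get $E\|G\|^2=O(1)$. Hence $G=O_p(1)$ and $A-\bar A\pto0$. In case (i), where $\bar A=\Omega_n$, this shows that $A\pto\Omega$. As $A$ is the same in all cases, $\bar A\pto\Omega$ in all cases. Also, $N/m\pto1$, since it has mean one and variance at most $1/m$.

\medskip
\noindent\emph{Step 2: The identity.}
Let $b(M)=(1,-\beta(M)')'$. With probability approaching one, $A^{SS}$ and $\bar A^{SS}$ are invertible. Then $\bar A^{ST}b(\bar A)=0$, and
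\[
A^{SS}\big(\beta(A)-\beta(\bar A)\big)=A^{SY}-A^{SS}\beta(\bar A)=A^{ST}b(\bar A)=(A-\bar A)^{ST}b(\bar A).
\]
Consequently,
\begin{align}
\sqrt N\big(\beta(A)-\beta(\bar A)\big)
&=\sqrt{N/m}\,(A^{SS})^{-1}\,G^{ST}\,b(\bar A)\label{eq:identity}\\
&=(\Omega^{SS})^{-1}\,G^{ST}\,b(\Omega_n)+o_p(1).\nonumber
\end{align}
The second line follows from Step 1, because $G=O_p(1)$ and both $b(\bar A)$ and $b(\Omega_n)$ converge in probability to $b(\Omega)$. Now $\Omega^{SS}$ is block diagonal, $b(\Omega_n)$ is non-stochastic, and $T_i'b(\Omega_n)=\varepsilon_i$. The rows that belong to $X_i$ therefore read
\begin{equation}\label{eq:linear}
\sqrt N\big(\theta(A)-\theta(\bar A)\big)=\Gamma^{-1}\frac1{\sqrt m}\sum_i\eta_i+o_p(1),
\end{equation}
where $\eta_i=D_i^{XT}b(\Omega_n)=R_iV_i-E[R_iV_i\mid I_i]$.

\medskip
\noindent\emph{Step 3: The limit.}
The vectors $\eta_i$ are independent with mean zero, and $\|\eta_i\|\le\|D_i\|\,\|b(\Omega_n)\|$. So (\ref{eq:bound}) with $q=2+\delta/2$ gives
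\[
\sum_iE\|\eta_i/\sqrt m\|^q=O(m^{-\delta/4})\to0.
\]
Since $R_i$ is Bernoulli and independent of $V_i$, the three cases are as follows:
\[
\begin{array}{lll}
\text{(i)} & \eta_i=R_iV_i-\rho_nE[V_i], & \var(\eta_i)/\rho_n=\rho_n\var(V_i)+(1-\rho_n)E[V_iV_i'],\\[3pt]
\text{(ii)} & \eta_i=R_i(V_i-E[V_i]), & \var(\eta_i)/\rho_n=\var(V_i),\\[3pt]
\text{(iii)} & \eta_i=(R_i-\rho_n)V_i, & \var(\eta_i)/\rho_n=(1-\rho_n)E[V_iV_i'].
\end{array}
\]
The average of the last column over $i$ is $\sum_i\var(\eta_i/\sqrt m)$. By Assumptions \ref{a:sampling} and \ref{a:limits}, it converges to $\rho\Delta^{\cond}+(1-\rho)\Delta^{\ehw}$, $\Delta^{\cond}$, and $(1-\rho)\Delta^{\ehw}$, respectively. Liapunov's theorem and (\ref{eq:linear}) complete the proof.\hfill$\square$

\bigskip
\noindent\textbf{Proof of (\ref{eq:census}) in Comment \ref{c:census}:}
Let $k=m(1-\rho_n)$, which diverges. In case (iii), $D_i=(R_i-\rho_n)T_iT_i'$, and $E|R_i-\rho_n|^q\le\rho_n(1-\rho_n)$ for $q\ge2$. The sum $\sum_iE\|D_i\|^q$ in (\ref{eq:bound}) is therefore $O(k)$, and $G/\sqrt{1-\rho_n}=k^{-1/2}\sum_iD_i=O_p(1)$. Dividing the exact identity (\ref{eq:identity}) by $\sqrt{1-\rho_n}$ and arguing as in Step 2, we find that the left-hand side of (\ref{eq:census}) equals $\Gamma^{-1}k^{-1/2}\sum_i\eta_i+o_p(1)$. For $q=2+\delta/2$, we have $\sum_iE\|\eta_i/\sqrt k\|^q=O(k^{-\delta/4})$. Moreover, $k^{-1}\sum_i\var(\eta_i)=n^{-1}\sum_iE[V_iV_i']\to\Delta^{\ehw}$. Liapunov's theorem gives the result.\hfill$\square$

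\section*{References}
\small

\refitem Abadie, A., S. Athey, G. W. Imbens, and J. M. Wooldridge (2020). Sampling-based versus design-based uncertainty in regression analysis. \emph{Econometrica} 88(1), 265--296. arXiv:1706.01778.

\refitem Abadie, A., G. W. Imbens, and F. Zheng (2014). Inference for misspecified models with fixed regressors. \emph{Journal of the American Statistical Association} 109(508), 1601--1614.

\refitem Buja, A., L. Brown, R. Berk, E. George, E. Pitkin, M. Traskin, K. Zhang, and L. Zhao (2019). Models as approximations I: Consequences illustrated with linear regression. \emph{Statistical Science} 34(4), 523--544.

\refitem Cochran, W. G. (1977). \emph{Sampling Techniques} (3rd ed.). Wiley.

\refitem Gao, M. and P. Ding (2026). Misspecified regressions with mixed regressors: Robust inference and causal interpretation. arXiv:2607.09536.

\refitem Horvitz, D. G. and D. J. Thompson (1952). A generalization of sampling without replacement from a finite universe. \emph{Journal of the American Statistical Association} 47(260), 663--685.

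\refitem Kakehi, H., Y. Matsushita, and T. Otsu (2026). GMM under finite-population asymptotics: Instrumental variables and regression adjustment. arXiv:2610.15168.

\refitem Kuchibhotla, A. K., L. D. Brown, and A. Buja (2018). Model-free study of ordinary least squares linear regression. arXiv:1809.10538.

\refitem Kuchibhotla, A. K., L. D. Brown, A. Buja, and J. Cai (2019). All of linear regression. arXiv:1910.06386.

\refitem Neyman, J. (1923/1990). On the application of probability theory to agricultural experiments. Essay on principles. Section 9. \emph{Statistical Science} 5(4), 465--472.

\refitem Rubin-Bleuer, S. and I. Schiopu Kratina (2005). On the two-phase framework for joint model and design-based inference. \emph{Annals of Statistics} 33(6), 2789--2810.

\refitem Sakamoto, K. and Y. Shimizu (2025). Design-based and network sampling-based uncertainties in network experiments. arXiv:2506.22989.

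\refitem van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\refitem White, H. (1980). A heteroskedasticity-consistent covariance matrix estimator and a direct test for heteroskedasticity. \emph{Econometrica} 48(4), 817--838.

\refitem Xu, R. (2021). Potential outcomes and finite-population inference for M-estimators. \emph{Econometrics Journal} 24(1), 162--176.

\end{document}
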